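\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\Lam{\Lambda}
\newcommand\del{\delta}
\newcommand\gam{\gamma}
\newcommand\pphi{\varphi}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator*{\avg}{avg}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Quotients of $\ell_p(\ell_2)$ which embed into $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a subspace $X$ of $L_p$, $2<p<\infty$, is a quotient of $\ell_p(\ell_2)$. Must $X$ embed into $\ell_p(\ell_2)$? This question was posed by Haydon, Odell and Schlumprecht, and the corresponding statements for $\ell_p$ and $\ell_p\oplus\ell_2$ are theorems of Johnson and Odell. We show that the answer is negative for every real exponent $p>2$. We also prove that the answer is positive, again for every $p>2$, if $X$ has an unconditional basis.
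\end{abstract}

\maketitle

% =======================================

\section{Introduction}

\subsection{}
Let $2<p<\infty$. The classical infinite-dimensional subspaces of $L_p=L_p[0,1]$ are $\ell_2$, $\ell_p$, $\ell_p\oplus\ell_2$, the space
\begin{equation}
Z_p=\ell_p(\ell_2)=(\ell_2\oplus\ell_2\oplus\cdots)_p,
\end{equation}
and $L_p$ itself, which does not embed into $Z_p$ \cite{LP71}. A basic problem in the structure theory of $L_p$ is to decide when a given subspace $X\subset L_p$ embeds into one of the smaller spaces on this list. Here and below, subspaces are closed, and embeddings and quotients are understood up to isomorphism.

For the first three spaces the answer is known. Kadec and Pe{\l}czy\'nski \cite{KP62} proved that $X$ is isomorphic to a Hilbert space unless it contains $\ell_p$. Johnson and Odell \cite{JO74} proved that $X$ embeds into $\ell_p$ unless it contains $\ell_2$. Haydon, Odell and Schlumprecht \cite{HOS11} proved that $X$ embeds into $\ell_p\oplus\ell_2$ unless it contains $Z_p$. For background see \cite{AO01}.

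\subsection{}
A quotient of one of these spaces need not embed into $L_p$. If it does, however, then in each of the first three cases it embeds into the space of which it is a quotient. This is trivial for $\ell_2$. For $\ell_p$ it follows from \cite{JO74}, because a quotient of $\ell_p$ does not contain $\ell_2$. For $\ell_p\oplus\ell_2$ it is a theorem of Johnson and Odell \cite{JO81}, who allowed $X$ to be a quotient of a subspace of $\ell_p\oplus\ell_2$. A shorter proof was given in \cite[Section 7]{HOS11}.

The next case was raised in \cite[Problem 8.1]{HOS11}:

\smallskip
\emph{Let $X$ be a subspace of $L_p$, $2<p<\infty$, which is a quotient of $\ell_p(\ell_2)$. Does $X$ embed into $\ell_p(\ell_2)$?}
\smallskip

We are not aware of a published answer. The embeddings into $\ell_p$ and $\ell_p\oplus\ell_2$ mentioned above are obtained by cutting the Haar basis into finite-dimensional blocks. For $Z_p$ the blocks would have to be infinite-dimensional Hilbertian spaces, and no criterion for embeddability is available, see \cite[Section 8]{HOS11}. The subspaces of $Z_p$ also form a rich class, which contains infinitely many non-isomorphic complemented subspaces of $L_p$ \cite{Sch75}.

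% =======================================

\section{Results}

\subsection{}
Our main result answers the question in the whole range in which it was asked.

\begin{thm}\label{thm:main}
For every $2<p<\infty$ there is a subspace $X$ of $L_p$ which is a quotient of $\ell_p(\ell_2)$, but does not embed into $\ell_p(\ell_2)$.
\end{thm}

Thus the theorem of Johnson and Odell does not extend from $\ell_p\oplus\ell_2$ to $\ell_p(\ell_2)$ for any value of $p$, even for quotients of the entire space. Passing to the dual of $X$ we obtain:

\begin{cor}
For every $1<q<2$ there is a subspace of $\ell_q(\ell_2)$ which is a quotient of $L_q$, but is not a quotient of $\ell_q(\ell_2)$.
\end{cor}

\subsection{}
The situation changes in the presence of an unconditional basis.

\begin{thm}\label{thm:unc}
Let $2<p<\infty$, and let $X$ be a subspace of $L_p$ with an unconditional basis. If $X$ is a quotient of $\ell_p(\ell_2)$, then $X$ embeds into $\ell_p(\ell_2)$.
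\end{thm}

In particular, the space in Theorem \ref{thm:main} has no unconditional basis.

\subsection{}
We briefly describe the counterexample. It is glued from a chain of Hilbertian spaces, each of them uniformly a quotient of $Z_p$. Every vector splits into an $\ell_p$-sum of pieces lying in the links of the chain, and this gives the quotient map. The splitting is done by truncation and is not linear.

An embedding into $Z_p$ would have to detect the distant links on distant coordinates of $Z_p$. We prove that, for an operator into a Hilbert space, a certain average over one link is bounded by the same average over the preceding link, with constant $1$ and a summable error. So every coordinate which detects a distant link also detects the first one, and there is not enough mass for this.

Several ingredients have earlier sources. The links are nested versions of Rosenthal's space $X_p$ \cite{Ros70}. The maps between them combine incoherent bases with a randomness extractor, as in the embeddings of Indyk \cite{Ind07} and of Fawzi, Hayden and Sen \cite{FHS13}. The truncation is an instance of $K$-closedness, see \cite{Pis92}. Comparing consecutive averages along a chain is an idea from the work of Enflo \cite{Enf73} and Davie \cite{Dav73} on the approximation property.

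\subsection{}
Section \ref{sec:prelim} collects the tools that we need. The space $X$ is constructed in Section \ref{sec:constr}, and its two properties are verified in Sections \ref{sec:quot} and \ref{sec:noemb}. Theorem \ref{thm:unc} is proved in Section \ref{sec:unc}, which does not depend on the construction.

\emph{Remark}. We work with real scalars. The complexification of $X$ gives Theorem \ref{thm:main} in the complex case, since the complex space $Z_p$ is isomorphic over $\R$ to the real one.

% =======================================

\section{Preliminaries}\label{sec:prelim}

\subsection{}
\emph{Notation}. We fix $2<p<\infty$ and put
\begin{equation}
r=p/2,\qquad \gam=1/2-1/p,\qquad s=2p.
\end{equation}
Conjugate exponents are denoted by a prime. The symbol $\avg$ stands for the uniform average over a finite set, and $\eps_i$ are independent random signs. The constants implied in $\lesssim$ and $\asymp$ depend only on $p$, except in Section \ref{sec:unc}.

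We use Khintchine's inequality for scalar and Hilbert space valued sums, and the fact that $L_{p'}$ has cotype $2$, see \cite[Chapter 6]{AK16}. We also use the following standard facts: if $H$ is a separable Hilbert space then $H$ and $L_p(H)$ embed isometrically into $L_p$; an ultraproduct of $L_p$ spaces is an $L_p(\mu)$ space \cite{Hei80}; and a separable subspace of $L_p(\mu)$ embeds isometrically into $L_p$.

\subsection{}
Rosenthal's inequality \cite{Ros70} states that independent nonnegative random variables satisfy
\begin{equation}\label{eq:ros}
\E\Big(\sum Y_i\Big)^r\lesssim\Big(\sum\E Y_i\Big)^r+\sum\E Y_i^r.
\end{equation}
The next lemma is a two-step form of his proof that $X_p$ is complemented in $L_p$.

\begin{lem}\label{lem:cover}
Let $H_{\om,i}$ be finitely many separable Hilbert spaces, and let $0<\del,\eta\le1$. Let $G$ be their direct sum with the norm
\begin{equation*}
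\|x\|^p=\Big(\sum_{\om,i}\|x_{\om,i}\|^2\Big)^r+\del^{1-r}\sum_\om\Big(\sum_i\|x_{\om,i}\|^2\Big)^r+(\del\eta)^{1-r}\sum_{\om,i}\|x_{\om,i}\|^p.
\end{equation*}
Then there are operators $L:G\to Z_p$ and $\Pi:Z_p\to G$ such that $\Pi L$ is the identity and $\|L\|,\|\Pi\|\lesssim1$.
\end{lem}

\begin{proof}
Let $\xi_\om$ and $\zeta_{\om,i}$ be independent $\{0,1\}$-valued random variables on a finite probability space, with means $\del$ and $\eta$ respectively. Put $\chi_{\om,i}=(\del\eta)^{-1/2}\xi_\om\zeta_{\om,i}$. The $L_p$ space of random vectors $y=(y_{\om,i})$ in the Hilbert sum of the $H_{\om,i}$ is isometric to a $1$-complemented subspace of $Z_p$, so we may use it in place of $Z_p$. Define
\begin{equation*}
Lx=(\chi_{\om,i}x_{\om,i}),\qquad \Pi y=(\E\,\chi_{\om,i}y_{\om,i}).
\end{equation*}
Then $\Pi L$ is the identity. Applying \eqref{eq:ros} to the sum over $\om$, and then to each sum over $i$, gives $\|Lx\|\lesssim\|x\|$.

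If $x=\Pi y$, then $\|x_{\om,i}\|^2\le\E\,\xi_\om\zeta_{\om,i}\|y_{\om,i}\|^2$. Write $\|y_\om\|^2=\sum_i\|y_{\om,i}\|^2$. By H\"older's inequality,
\begin{equation*}
\del^{1-r}\Big(\sum_i\|x_{\om,i}\|^2\Big)^r\le\E\|y_\om\|^p,\qquad (\del\eta)^{1-r}\|x_{\om,i}\|^p\le\E\|y_{\om,i}\|^p.
\end{equation*}
Since $p\ge2$, each of the three terms in $\|x\|^p$ is therefore at most $\E\|y\|^p$.
\end{proof}

\subsection{}
Define $\theta\in(0,1)$ by $1/p=(1-\theta)/2+\theta/s$. For a Hilbert space valued function $f$ on a measure space, let
\begin{equation*}
K(t,f)=\inf_y\big\{\|f-y\|_2+t\|y\|_s\big\},\qquad t>0.
\end{equation*}
The real interpolation theorem \cite[Theorem 5.2.1]{BL76} asserts that
\begin{equation}\label{eq:interp}
\|f\|_p^p\asymp\int_0^\infty\big(t^{-\theta}K(t,f)\big)^p\,\frac{dt}{t}.
\end{equation}

\begin{lem}\label{lem:sum}
Let $0<t_{m+1}\le t_m/2$ for all $m$. Suppose that finitely many functions $u_m$ satisfy
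\begin{equation*}
\|u_m\|_p\le b_m,\qquad\|u_m\|_2\le t_{m-1}^\theta b_m,\qquad\|u_m\|_s\le t_{m+1}^{\theta-1}b_m.
\end{equation*}
Then $\|\sum u_m\|_p^p\lesssim\sum b_m^p$.
\end{lem}

\begin{proof}
By \eqref{eq:interp} it suffices to estimate $\sum_m t^{-\theta}K(t,u_m)$ in $L_p(dt/t)$. Each $t$ lies in at most three of the intervals $[t_{m+1},t_{m-1}]$. So the parts of the summands on these intervals are handled by \eqref{eq:interp}.

Outside its interval, the $m$-th summand is at most $b_m\psi_m(t)$. Here $\psi_m(t)=(t_{m-1}/t)^\theta$ for $t>t_{m-1}$, $\psi_m(t)=(t/t_{m+1})^{1-\theta}$ for $t<t_{m+1}$, and $\psi_m=0$ elsewhere. We have $\sum_m\psi_m(t)\lesssim1$ and $\int\psi_m\,dt/t\lesssim1$. H\"older's inequality gives $(\sum b_m\psi_m)^p\lesssim\sum b_m^p\psi_m$, and it remains to integrate.
\end{proof}

% =======================================

\section{The counterexample: Construction of the space}\label{sec:constr}

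\subsection{The parameters}
For each $m$ choose a prime $a_m$ between $2^{2^m}$ and $2^{2^m+1}$, and put
\begin{equation}
k_m=8^m,\qquad n_m=2^{k_m},\qquad\kappa_m=2^{5^m}.
\end{equation}
We only use indices $m\ge m_0$, where $m_0=m_0(p)$ is so large that all the numerical inequalities claimed below are valid. They hold for large $m$ because $n_m$ eventually exceeds every fixed power of $\kappa_{m+1}$, and $\kappa_m$ eventually exceeds every fixed power of $2^{4^m}$.

Let $\F_m$ be the field with $a_m$ elements, and let
\begin{equation*}
C_m=\{0,1\}^{k_m},\qquad I_m=\F_m^{\,2k_m}.
\end{equation*}
The coordinates of $i\in I_m$ are denoted by $i_{l,v}$, where $1\le l\le k_m$ and $v\in\{0,1\}$.

\subsection{Two finite-dimensional lemmas}
In the first lemma we omit the index $m$. The second moment computation in its proof is that of the leftover hash lemma \cite{ILL89}. The special form of $\pphi_c$ will be essential in Section \ref{sec:noemb}.

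\begin{lem}\label{lem:hash}
There are linear forms on $I$,
\begin{equation}\label{eq:phi}
\pphi_c(i)=\sum_{l=1}^k\lambda_{c,l}\,i_{l,c_l},\qquad c\in C,
\end{equation}
with all $\lambda_{c,l}\in\F$ nonzero, such that for every $\mu:I\to[0,\infty)$ and $1\le\rho\le p$,
\begin{equation}\label{eq:hash}
\Big(\avg_{c\in C,\,b\in\F}\Big(a\sum_{\pphi_c(i)=b}\mu(i)\Big)^\rho\Big)^{1/\rho}\le(1+a^{-1})\|\mu\|_{\ell_1}+\kappa^{1-1/\rho}\|\mu\|_{\ell_\rho}.
\end{equation}
\end{lem}

\begin{proof}
Choose the $\lambda_{c,l}$ independently and uniformly in $\F\setminus\{0\}$. For $w\in I$ let $|w|$ be the number of indices $l$ with $(w_{l,0},w_{l,1})\ne(0,0)$. Put
\begin{equation*}
\chi_c(w)=a\mathbf 1_{\{\pphi_c(w)=0\}}-1=\sum_{y\in\F\setminus\{0\}}\exp\big(2\pi\sqrt{-1}\,y\pphi_c(w)/a\big).
\end{equation*}
Let $\psi(0)=1$, and $\psi(x)=-1/(a-1)$ for $x\ne0$. Then
\begin{equation*}
\E\avg_c\chi_c(w)=(a-1)\prod_{l=1}^k\frac{\psi(w_{l,0})+\psi(w_{l,1})}2\le a2^{-|w|}.
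\end{equation*}
For fixed $w$ the $n$ variables $\chi_c(w)$ are independent. By Hoeffding's inequality, their average exceeds its mean by more than $n^{-1/4}$ with probability at most $\exp(-2n^{1/2}/a^2)<a^{-2k}$. So we can fix the coefficients in such a way that
\begin{equation*}
\avg_c\chi_c(w)\le a2^{-|w|}+n^{-1/4},\qquad w\in I.
\end{equation*}

Let $j=\lceil(2p+2)\log_2a\rceil$. There are at most $(ka^2)^j=2^{O(4^m)}$ vectors $w$ with $|w|<j$. Let $\nu$ be a probability measure on $I$ with $\max_i\nu(i)\le a/\kappa$, and put $N(c,b)=a\,\nu\{\pphi_c=b\}$. Then
\begin{align*}
\avg_{c,b}(N(c,b)-1)^2&=\sum_{i,i'}\nu(i)\nu(i')\avg_c\chi_c(i-i')\\
&\le a2^{-j}+n^{-1/4}+a^2\kappa^{-1}(ka^2)^j\le a^{-2p}.
\end{align*}
Since $|N-1|\le a$, we get $\avg|N-1|^p\le a^{-p}$. Hence $(\avg N^\rho)^{1/\rho}\le1+a^{-1}$.

Now let $\|\mu\|_{\ell_1}=1$ and $B=\{i:\mu(i)>a/\kappa\}$, so that $|B|\le\kappa/a$. The restriction of $\mu$ to $I\setminus B$ is dominated by a measure $\nu$ as above. The restriction to $B$ contributes to the left side of \eqref{eq:hash} at most
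\begin{equation*}
a^{1-1/\rho}\mu(B)\le(a|B|)^{1-1/\rho}\|\mu\|_{\ell_\rho}\le\kappa^{1-1/\rho}\|\mu\|_{\ell_\rho}.\qedhere
\end{equation*}
\end{proof}

Let $R_m$ be the Euclidean space $\R^{I_m}$ with its standard basis $(e_i)$.

\begin{lem}\label{lem:bases}
The space $R_{m+1}$ has orthonormal bases $(e^c_i)_{i\in I_{m+1}}$, indexed by $c\in C_m$, such that
\begin{equation}\label{eq:incoh}
|\langle e^c_i,e_j\rangle|\le1/n_m,\qquad|\langle e^c_i,e^{c'}_j\rangle|\le1/n_m\quad(c\ne c').
\end{equation}
\end{lem}

\begin{proof}
The dimension $d$ of $R_{m+1}$ is at least $n_m^{16}$. If the bases are chosen independently at random, then each of the at most $d^3$ inequalities fails with probability at most $2\exp(-d/(2n_m^2))$.
\end{proof}

\subsection{The operators $J$ and $D$}
Let $H=\bigotimes_{m>m_0}R_m$ be the Hilbert tensor product generated by the elementary tensors whose factors are eventually equal to $e_0$. For $c\in C_m$ and $i\in I_{m+1}$, let $E^c_i$ be the orthogonal projection on $H$ which projects the factor $R_{m+1}$ onto $e^c_i$ and acts as the identity on the other factors.

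Equip the finite set
\begin{equation*}
\Om_m=\prod_{l=m_0}^m(C_l\times\F_l)
\end{equation*}
with the uniform probability measure. Give each point of $\Om_m\times I_{m+1}$ the mass $(|\Om_m|\kappa_{m+1})^{-1}$. Let $W_m$ and $V_m$ be the spaces of $H$-valued functions on $\Om_m$ and on $\Om_m\times I_{m+1}$ respectively.

For $\om=(c_l,b_l)_{l\le m}\in\Om_m$ write $E_{\om,i}=E^{c_m}_i$. Define $J:W_m\to W_{m+1}$ and $D:W_m\to V_m$ by
\begin{equation*}
(Jf)(\om,c,b)=a_{m+1}^{1/2}\sum_{\pphi_c(i)=b}E_{\om,i}f(\om),\qquad(Df)(\om,i)=\kappa_{m+1}^{1/2}E_{\om,i}f(\om).
\end{equation*}
Both operators are isometries for the $L_2$ norms. Moreover, $\avg_{c,b}\|(Jf)(\om,c,b)\|^2=\|f(\om)\|^2$ for each $\om$. This implies that $\|Jf\|_p\ge\|f\|_p$, and that the adjoint $J^*$ is a left inverse of $J$ which is a contraction both in $L_2$ and in $L_s$.

\begin{lem}\label{lem:J}
Let $f\in W_m$ and $q\in\{p,s\}$. Then
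\begin{gather}
\|DJf\|_q\le2^{-m}\|f\|_q,\label{eq:DJ}\\
\sup_{l\ge0}\|J^lf\|_q+\sum_{l\ge0}\|DJ^lf\|_q\lesssim\|f\|_q+\|Df\|_q.\label{eq:iter}
\end{gather}
\end{lem}

\begin{proof}
Let $h\in H$ be a unit vector. If we pick one vector from each of the $n_{m+1}$ bases of $R_{m+2}$, then by \eqref{eq:incoh} their Gram matrix has norm at most $2$. Hence
\begin{equation*}
\sum_{c\in C_{m+1}}\max_i\|E^c_ih\|^2\le2.
\end{equation*}
The projections in the definition of $Jf$ act on the factor $R_{m+1}$, so they commute with these $E^c_i$. If $f(\om)=h$, then the contribution of $\om$ to $\|DJf\|_q^q$ is therefore at most $|\Om_m|^{-1}$ times
\begin{equation*}
(a_{m+1}\kappa_{m+2})^{q/2}\avg_c\max_i\|E^c_ih\|^{q-2}\le(a_{m+1}\kappa_{m+2})^p(2/n_{m+1})^{\min(1,r-1)}\le2^{-mq}.
\end{equation*}
By homogeneity this proves \eqref{eq:DJ}.

Next apply \eqref{eq:hash} with $\rho=q/2$ and $\mu(i)=\|E_{\om,i}f(\om)\|^2$, and take the $L_\rho$ norm in $\om$. We obtain
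\begin{equation*}
\|Jf\|_q^2\le(1+a_{m+1}^{-1})\|f\|_q^2+\|Df\|_q^2.
\end{equation*}
Together with \eqref{eq:DJ}, this shows that the numbers $x_l=\|J^lf\|_q$ satisfy $x_1\le2\|f\|_q+\|Df\|_q$ and
\begin{equation*}
x_{l+1}\le(1+a_{m+l+1}^{-1})x_l+2^{-(m+l-1)}x_{l-1},\qquad l\ge1.
\end{equation*}
So $\sup x_l\lesssim\|f\|_q+\|Df\|_q$. Using \eqref{eq:DJ} once more we get \eqref{eq:iter}.
\end{proof}

\subsection{The space $X$}
With the conventions $|\Om_{m_0-1}|=1$ and $L_{m_0-1}=1$, put
\begin{equation*}
L_m=|\Om_{m-1}|\kappa_m,\qquad\Lam_m=L_m^\gam,\qquad t_m=\Lam_m^{-1/\theta}.
\end{equation*}
Then $t_m\le t_{m-1}/2$. Since $L_m/|\Om_m|=\kappa_m/(n_ma_m)$, we also have
\begin{equation}\label{eq:small}
(L_m/|\Om_m|)^\gam\le2^{-m}.
\end{equation}
Every point of $\Om_m$ or of $\Om_m\times I_{m+1}$ has mass at least $1/L_{m+1}$, and $\gam(1-\theta)/\theta=1/p-1/s$. Hence
\begin{equation}\label{eq:bern}
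\|f\|_s\le t_{m+1}^{\theta-1}\|f\|_p,\qquad f\in W_m\text{ or }f\in V_m.
\end{equation}

Consider sequences $x=(f_m,g_m)_{m\ge m_0}$ with $f_m\in W_m$ and $g_m\in V_m$. We set $f_{m_0-1}=0$, and call
\begin{equation*}
w_m=f_m-Jf_{m-1},\qquad v_m=g_m-Df_m
\end{equation*}
the \emph{defects} of $x$. They determine $x$. Let $X_0$ be the space of sequences with only finitely many nonzero defects, normed by
\begin{equation}\label{eq:norm}
\|x\|^p=\lim_{m\to\infty}\|f_m\|_p^p+\sum_m\Big(\|g_m\|_p^p+\Lam_{m-1}^p\|w_m\|_2^p+\Lam_m^p\|v_m\|_2^p\Big).
\end{equation}
The sequence $\|f_m\|_p$ is eventually nondecreasing, and \eqref{eq:iter} shows that \eqref{eq:norm} is finite. \emph{Let $X$ be the completion of $X_0$.}

The space $X$ is separable. Formula \eqref{eq:norm} exhibits its norm on $X_0$ as a pointwise limit of seminorms induced by linear maps into $L_p$. So $X$ embeds isometrically into an ultrapower of $L_p$, and hence into $L_p$.

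We shall use three families of maps into $X_0$. For $w,h\in W_m$ and $v\in V_m$,
\begin{itemize}
\item $\iota_mw$ is the sequence with $w_m=w$ and all other \emph{defects} zero;
\item $\alpha_mh$ is the sequence with $f_m=h$ and all other \emph{entries} zero;
\item $\beta_mv$ is the sequence with $g_m=v$ and all other \emph{entries} zero.
\end{itemize}
Put
\begin{equation*}
\tn{w}_m^p=\|w\|_p^p+\|Dw\|_p^p+\Lam_{m-1}^p\|w\|_2^p,\qquad[v]_m^p=\|v\|_p^p+\Lam_m^p\|v\|_2^p.
\end{equation*}
From the definitions and \eqref{eq:iter} we get
\begin{gather}
\|w\|_p\le\|\iota_mw\|\lesssim\tn{w}_m,\qquad\|\alpha_mh\|\lesssim\Lam_m\|h\|_2,\qquad\|\beta_mv\|=[v]_m,\label{eq:maps}\\
\iota_mw-\iota_{m+1}Jw=\alpha_mw+\beta_mDw.\label{eq:link}
\end{gather}

% =======================================

\section{The counterexample: A surjection from $\ell_p(\ell_2)$}\label{sec:quot}

In this section we prove that $X$ is a quotient of $Z_p$. Let $Y$ be the $\ell_p$-sum of all the spaces
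\begin{equation*}
(W_m,\tn{\cdot}_m),\qquad(W_m,\Lam_m\|\cdot\|_2),\qquad(V_m,[\,\cdot\,]_m).
\end{equation*}
On finitely supported elements of $Y$, let $Q$ be the sum of the corresponding maps $\iota_m$, $\alpha_m$, $\beta_m$. We will show that $Y$ is a quotient of $Z_p$, and that $Q$ extends to a bounded surjection from $Y$ to $X$.

\subsection{Step 1: The space $Y$}
Note that $\Lam_m^p=L_m^{r-1}$. In the coordinates $x_{\om,i}=E_{\om,i}w(\om)$, the norm $\tn{w}_m$ is a scalar multiple of the norm in Lemma \ref{lem:cover} with $\del=L_{m-1}/|\Om_m|$ and $\eta=1/\kappa_{m+1}$. The norm $[\,\cdot\,]_m$ is uniformly equivalent to a multiple of such a norm with $\del=L_m/L_{m+1}$ and $\eta=1$, where the outer index runs over $\Om_m\times I_{m+1}$ and the inner index takes one value. The remaining summands are Hilbert spaces. So $Y$ is isomorphic to a complemented subspace of $\ell_p(Z_p)=Z_p$.

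\subsection{Step 2: Boundedness of $Q$}
The bounds
\begin{equation*}
\Big\|\sum\alpha_mh_m\Big\|^p\lesssim\sum\Lam_m^p\|h_m\|_2^p,\qquad\Big\|\sum\beta_mv_m\Big\|^p=\sum[v_m]_m^p
\end{equation*}
are immediate from \eqref{eq:norm}. Let $x=\sum\iota_mw_m$, so that $f_N=\sum_{m\le N}J^{N-m}w_m$. By \eqref{eq:iter} and \eqref{eq:bern}, the functions $u_m=J^{N-m}w_m$ satisfy the assumptions of Lemma \ref{lem:sum} with $b_m\lesssim\tn{w_m}_m$. Therefore
\begin{equation*}
\sup_N\|f_N\|_p^p\lesssim\sum\tn{w_m}_m^p.
\end{equation*}
Also $g_m=Dw_m+DJf_{m-1}$, so $\|g_m\|_p\le\|Dw_m\|_p+2^{1-m}\|f_{m-1}\|_p$ by \eqref{eq:DJ}. It follows that
\begin{equation}\label{eq:upper}
\Big\|\sum\iota_mw_m\Big\|^p\lesssim\sum\tn{w_m}_m^p.
\end{equation}

\subsection{Step 3: Simultaneous truncation}
For $f,y\in W_m$ put
\begin{equation*}
\|y\|_*=\|y\|_s+\|Dy\|_s,\qquad K_*(t,f)=\inf_{y\in W_m}\big\{\|f-y\|_2+t\|y\|_*\big\}.
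\end{equation*}

\begin{lem}\label{lem:trunc}
We have $\max\{K(t,f),K(t,Df)\}\le K_*(t,f)\le K(t,f)+K(t,Df)$.
\end{lem}

\begin{proof}
The first inequality holds because $D$ is an $L_2$ isometry. For the second, let $y^0\in W_m$ and $v\in V_m$ be arbitrary. Define $y^1\in W_m$ by $(Dy^1)(\om,i)=E_{\om,i}v(\om,i)$. Then
\begin{equation*}
\|f-y^1\|_2\le\|Df-v\|_2,\qquad\|Dy^1\|_s\le\|v\|_s.
\end{equation*}
Define $y\in W_m$ by letting $E_{\om,i}y(\om)$ be the shorter of the two vectors $E_{\om,i}y^0(\om)$ and $E_{\om,i}y^1(\om)$. Then $\|y\|_s\le\|y^0\|_s$, $\|Dy\|_s\le\|v\|_s$, and
\begin{equation*}
\|f-y\|_2\le\|f-y^0\|_2+\|Df-v\|_2.
\end{equation*}
Take the infimum over $y^0$ and $v$.
\end{proof}

\subsection{Step 4: Surjectivity of $Q$}
It suffices to find, for each $x=(f_m,g_m)\in X_0$ with $\|x\|=1$, a preimage of norm $\lesssim1$. By \eqref{eq:iter} the numbers $\|f_m\|_*$ are bounded. So we can choose $N$ such that the defects of $x$ vanish for $m\ge N$, and
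\begin{equation}\label{eq:tail}
\sum_{m\ge N}\big(t_m^{1-\theta}\|f_m\|_*\big)^p\le1.
\end{equation}

Since $f_m=J^*(f_{m+1}-w_{m+1})$, we have $K(t,f_m)\le K(t,f_{m+1})+\|w_{m+1}\|_2$. By Lemma \ref{lem:trunc}, for $m\le N$,
\begin{equation*}
K_*(t,f_m)\le K(t,f_N)+K(t,g_m)+\|v_m\|_2+\sum_{l>m}\|w_l\|_2.
\end{equation*}
Define $q_m\ge0$ by
\begin{equation*}
q_m^p=\int_{t_m}^{t_{m-1}}\big(t^{-\theta}K_*(t,f_m)\big)^p\,\frac{dt}t.
\end{equation*}
Using \eqref{eq:interp} and the bound $\Lam_m/\Lam_{l-1}\le2^{-\theta(l-1-m)}$ for $l>m$, we obtain
\begin{equation}\label{eq:qm}
\sum_{m\le N}q_m^p\lesssim\|f_N\|_p^p+\sum_m\Big(\|g_m\|_p^p+\Lam_m^p\|v_m\|_2^p+\Big(\Lam_m\sum_{l>m}\|w_l\|_2\Big)^p\Big)\lesssim1.
\end{equation}

For $m<N$ choose $y_m\in W_m$ which attains the infimum $K_*(t_m,f_m)$ up to a factor $2$. For $m\ge N$ let $y_m=f_m$. Put
\begin{equation*}
\sigma_m=\Lam_m\big(\|f_m-y_m\|_2+t_m\|y_m\|_*\big),
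\end{equation*}
and let $y_{m_0-1}=0$, $\sigma_{m_0-1}=0$. The function $K_*(\cdot,f_m)$ is nondecreasing and $t_{m-1}\ge2t_m$, so $\sigma_m\lesssim q_m$ for $m<N$. By \eqref{eq:tail} and \eqref{eq:qm} it follows that $\sum\sigma_m^p\lesssim1$.

Now let $u_m=y_m-Jy_{m-1}$, which vanishes for $m>N$, and let
\begin{equation*}
d_m=\sigma_m+\sigma_{m-1}+\Lam_{m-1}\|w_m\|_2.
\end{equation*}
The identity $u_m=(y_m-f_m)+w_m+J(f_{m-1}-y_{m-1})$ gives $\|u_m\|_2\le t_{m-1}^\theta d_m$. Also $\|y_m\|_*\le t_m^{\theta-1}\sigma_m$, and $\|Jy_{m-1}\|_*\lesssim t_{m-1}^{\theta-1}\sigma_{m-1}$ by \eqref{eq:iter}. Hence
\begin{equation*}
K_*(t,u_m)\lesssim
\begin{cases}
t_{m-1}^\theta d_m,&t\ge t_{m-1},\\
K_*(t,f_m)+t_m^\theta d_m+t\,t_{m-1}^{\theta-1}d_m,&t_m\le t\le t_{m-1},\\
t\,t_m^{\theta-1}d_m,&t\le t_m.
\end{cases}
\end{equation*}
We integrate these bounds, and apply Lemma \ref{lem:trunc} and \eqref{eq:interp} to $u_m$ and $Du_m$. The result is $\tn{u_m}_m\lesssim q_m+d_m$ for $m\le N$. Therefore $\sum\tn{u_m}_m^p\lesssim1$.

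The sequence $\sum\iota_mu_m$ has entries $(y_m,Dy_m)$. Thus
\begin{equation}\label{eq:decomp}
x=\sum\iota_mu_m+\sum\alpha_m(f_m-y_m)+\sum\beta_m(g_m-Dy_m),
\end{equation}
where all three sums are finite. We have
\begin{equation*}
\Lam_m\|f_m-y_m\|_2\le\sigma_m,\qquad\Lam_m\|g_m-Dy_m\|_2\le\Lam_m\|v_m\|_2+\sigma_m.
\end{equation*}
Finally, $\sum\|g_m\|_p^p\le1$, and $\sum\|Dy_m\|_p^p\le\|\sum\iota_mu_m\|^p\lesssim1$ by \eqref{eq:upper}. So \eqref{eq:decomp} is the required representation, and $X$ is a quotient of $Z_p$. \qed

% =======================================

\section{The counterexample: Nonexistence of an embedding}\label{sec:noemb}

Suppose that $T:X\to Z_p$ is a bounded operator with $\|Tx\|\ge\|x\|$ for all $x$. Denote its coordinates by $T_j:X\to\ell_2$. For every random vector $x$ in $X$ with finitely many values, Jensen's inequality gives
\begin{equation}\label{eq:test}
\sum_j\big(\E\|T_jx\|^2\big)^r\le\|T\|^p\,\E\|x\|^p.
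\end{equation}
We first use \eqref{eq:test} to compare consecutive links, and then derive a contradiction.

\subsection{The averages}
For $\om=(c_l,b_l)_{l\le m}\in\Om_m$ put $\del_\om=|\Om_m|^{1/p}\mathbf 1_{\{\om\}}$. For $N\ge m+1$, let $B^N_\om$ be the finite orthonormal set in $H$ which consists of the elementary tensors whose $l$-th factor is
\begin{itemize}
\item a vector $e^{c_{l-1}}_i$ with $\pphi_{c_l}(i)=b_l$, if $m_0<l\le m$;
\item any vector of the standard basis, if $m<l\le N$;
\item the vector $e_0$, if $l>N$.
\end{itemize}
For an operator $S:X\to\ell_2$ define
\begin{equation*}
\tau^N(S,\om)=\Big(\avg_{h\in B^N_\om}\|S\iota_m(\del_\om h)\|^2\Big)^{1/2},\qquad M^N_m(S)=\Big(\avg_{\om\in\Om_m}\tau^N(S,\om)^p\Big)^{1/p}.
\end{equation*}

Call $w\in W_m$ \emph{flat} if all its values have one and the same standard basis vector as their tensor factor in $R_{m+1}$. In this case $\|E_{\om,i}w(\om)\|\le\|w(\om)\|/n_m$ by \eqref{eq:incoh}, so
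\begin{equation*}
\|Dw\|_p\le(\kappa_{m+1}/n_m^2)^\gam\|w\|_p\le2^{-m}\|w\|_p.
\end{equation*}
If $w\in W_m$ or $w\in W_{m+1}$ is supported over a single point of $\Om_m$, then $\Lam_m\|w\|_2\le2^{-m}\|w\|_p$ by \eqref{eq:small} and H\"older's inequality. In view of \eqref{eq:maps} and \eqref{eq:link}, we conclude that
\begin{equation}\label{eq:ab}
\|\iota_m(\del_\om h)\|\lesssim1,\qquad\|(\iota_m-\iota_{m+1}J)(\del_\om h)\|\lesssim2^{-m},\qquad h\in B^N_\om,
\end{equation}
and that
\begin{equation}\label{eq:c}
\|\iota_{m+1}w\|\lesssim\|w\|_p\quad\text{if $w\in W_{m+1}$ is flat and supported over one point of $\Om_m$.}
\end{equation}

\subsection{The comparison of consecutive links}
The key estimate is the following. The coefficient of $M^N_m(S)$ in it is exactly $1$, which is what allows us to iterate it.

\begin{lem}\label{lem:key}
Let $N\ge m+2$. To each operator $S:X\to\ell_2$ one can assign a number $\Delta^N_m(S)\ge0$ such that
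\begin{equation}\label{eq:key}
M^N_{m+1}(S)\le M^N_m(S)+\Delta^N_m(S),\qquad\Big(\sum_j\Delta^N_m(T_j)^p\Big)^{1/p}\lesssim\eta_m\|T\|,
\end{equation}
where the numbers $\eta_m$ do not depend on $N$, and $\sum\eta_m<\infty$. Moreover,
\begin{equation}\label{eq:decay}
M^N_{m+1}(S)^p\lesssim n_{m+1}^{-2\gam}\|S\|^p.
\end{equation}
\end{lem}

\begin{proof}
In this proof $a,k,n,C,I,\F$ carry the index $m+1$, which we omit. Fix $\om\in\Om_m$.

\emph{Step 1: Notation.}
Let $\Xi$ be the set of tensors obtained from the elements of $B^N_\om$ by deleting the factor in $R_{m+1}$. For $\xi\in\Xi$ and $i\in I$, let $h_{\xi,i}$ be $\xi$ with $e^{c_m}_i$ inserted as this factor. The vectors $h_{\xi,i}$ form an orthonormal basis of the span of $B^N_\om$. Those with $i$ in the set
\begin{equation*}
U_{c,b}=\{i\in I:\pphi_c(i)=b\}
\end{equation*}
form exactly $B^N_{(\om,c,b)}$. Note that $|U_{c,b}|=|I|/a$. Put
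\begin{equation*}
y_{c,\xi,i}=a^{1/2}(na)^{-1/p}\del_{(\om,c,\pphi_c(i))}h_{\xi,i}\in W_{m+1}.
\end{equation*}
This function has a single nonzero value, namely $a^{1/2}|\Om_m|^{1/p}h_{\xi,i}$, and $\sum_cy_{c,\xi,i}=J(\del_\om h_{\xi,i})$. For fixed $\xi$, all linear combinations of the $y_{c,\xi,i}$ are flat, because $N\ge m+2$. So \eqref{eq:c} applies to them.

Define functions on $I$, with values in the Hilbert space $\ell_2(\Xi;\ell_2)$, by
\begin{equation*}
z_c(i)=|\Xi|^{-1/2}\big(S\iota_{m+1}y_{c,\xi,i}\big)_{\xi\in\Xi},\qquad z=\sum_{c\in C}z_c.
\end{equation*}
For $U\subset I$ write $\|z\|_U^2=|I|^{-1}\sum_{i\in U}\|z(i)\|^2$, and similarly for other functions on $I$. Let $x_{c,b}=\|z_c\|_{U_{c,b}}$. Then
\begin{equation}\label{eq:xcb}
x_{c,b}=(na)^{-1/p}\tau^N(S,(\om,c,b)).
\end{equation}
A Hilbert--Schmidt norm does not depend on the orthonormal basis, so
\begin{equation}\label{eq:e1}
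\|z\|_I\le\tau^N(S,\om)+A_1,\qquad A_1^2=\avg_{h\in B^N_\om}\|S(\iota_m-\iota_{m+1}J)(\del_\om h)\|^2.
\end{equation}

\emph{Step 2: The error terms.}
Let $A_2^2=\sum_{c,b}x_{c,b}^2=\sum_c\|z_c\|_I^2$. With $\xi$ uniformly distributed in $\Xi$, we have
\begin{equation*}
A_2^2=\E\|S\iota_{m+1}w\|^2,\qquad w=|I|^{-1/2}\sum_{c,i}\eps_{c,i}\,y_{c,\xi,i}.
\end{equation*}
The value of $w$ at each point $(\om,c,b)$ has norm $|\Om_m|^{1/p}$, so $\|w\|_p=1$.

Next, let $\pi$ be a binary word of length $l$, $1\le l\le k$. Let $z_\pi$ be the sum of the $z_c$ over all $c\in C$ which begin with $\pi$. A \emph{$\pi$-line} is a subset of $I$ obtained by fixing all coordinates except $i_{l,\pi_l}$. Put
\begin{equation*}
A_3^p=\sum_\pi\ \avg_{\pi\text{-lines }\ell}\Big(\avg_{i\in\ell}\|z_\pi(i)\|^2\Big)^r.
\end{equation*}
The inner average equals $\E\|S\iota_{m+1}w\|^2$ for
\begin{equation*}
w=a^{-1/2}\sum_{i\in\ell}\eps_i\sum_{c\text{ begins with }\pi}y_{c,\xi,i}.
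\end{equation*}
If $c$ begins with $\pi$, then by \eqref{eq:phi} the form $\pphi_c$ maps $\ell$ bijectively onto $\F$. So the value of $w$ at $(\om,c,b)$ has norm $|\Om_m|^{1/p}$ for these $c$, and vanishes for the other $c$. Hence $\|w\|_p^p=2^{-l}$. The sum of $2^{-l}$ over all the words $\pi$ is $k$.

We now regard $A_1,A_2,A_3$ as functions of $S$. By \eqref{eq:test}, \eqref{eq:ab} and \eqref{eq:c},
\begin{equation}\label{eq:errors}
\sum_jA_1(T_j)^p\lesssim2^{-mp}\|T\|^p,\quad\sum_jA_2(T_j)^p\lesssim\|T\|^p,\quad\sum_jA_3(T_j)^p\lesssim k\|T\|^p.
\end{equation}

\emph{Step 3: Absence of cancellation.}
Let $\pi(c,l)$ be the word $(c_1,\dots,c_{l-1},1-c_l)$. The form $\pphi_c$ does not depend on the coordinate $i_{l,1-c_l}$. So $U_{c,b}$ is the union of a fraction $1/a$ of the $\pi(c,l)$-lines, and H\"older's inequality gives
\begin{equation}\label{eq:sib}
\|z_{\pi(c,l)}\|_{U_{c,b}}\le a^{-\gam}A_3.
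\end{equation}
Put $\zeta=ka^{-\gam}A_3$. Since $z-z_c=\sum_{l=1}^kz_{\pi(c,l)}$, it follows that
\begin{equation}\label{eq:own}
\|z-z_c\|_{U_{c,b}}\le\zeta.
\end{equation}
If $c\ne c'$, and $l$ is the first place where they differ, then $z=z_{\pi(c,1)}+\dots+z_{\pi(c,l)}+z_{\pi(c',l)}$. So \eqref{eq:sib} also gives
\begin{equation}\label{eq:cross}
\|z\|_{U_{c,b}\cap U_{c',b'}}\le2\zeta,\qquad(c,b)\ne(c',b').
\end{equation}
(If $c=c'$, the intersection is empty.)

Let $x_1,\dots,x_k$ be the $k$ largest of the numbers $x_{c,b}$, and let $U_1,\dots,U_k$ be the corresponding sets. A point which lies in exactly $d$ of these sets satisfies $d\le1+\binom d2$. Hence, by \eqref{eq:cross},
\begin{equation*}
\sum_{\nu=1}^k\|z\|_{U_\nu}^2\le\|z\|_I^2+\sum_{\nu<\nu'}\|z\|_{U_\nu\cap U_{\nu'}}^2\le\|z\|_I^2+2k^2\zeta^2.
\end{equation*}
With \eqref{eq:own} this yields $(\sum_{\nu\le k}x_\nu^2)^{1/2}\le\|z\|_I+3k\zeta$. Each of the remaining numbers $x_{c,b}$ is at most $k^{-1/2}A_2$, so their $\ell_p$ norm is at most $k^{-\gam}A_2$. Using \eqref{eq:xcb} and \eqref{eq:e1}, we arrive at
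\begin{equation}\label{eq:point}
\Big(\avg_{c,b}\tau^N(S,(\om,c,b))^p\Big)^{1/p}\le\tau^N(S,\om)+\big(A_1+k^{-\gam}A_2+3k^2a^{-\gam}A_3\big).
\end{equation}

\emph{Step 4: The conclusion.}
Let $\Delta^N_m(S)$ be the $L_p(\Om_m)$ norm of the last bracket in \eqref{eq:point}, as a function of $\om$. Minkowski's inequality and \eqref{eq:errors} give \eqref{eq:key} with
\begin{equation*}
\eta_m=2^{-m}+k_{m+1}^{-\gam}+k_{m+1}^3a_{m+1}^{-\gam},
\end{equation*}
and this sequence is summable.

Finally, $A_2\lesssim\|S\|$ by \eqref{eq:c}, and $x_{c,b}\lesssim n^{-1/p}\|S\|$ by \eqref{eq:xcb} and \eqref{eq:ab}. Hence
\begin{equation*}
\sum_{c,b}x_{c,b}^p\le A_2^2\max_{c,b}x_{c,b}^{p-2}\lesssim n^{-2\gam}\|S\|^p.
\end{equation*}
Averaging over $\om$ proves \eqref{eq:decay}.
\end{proof}

\subsection{The contradiction}
By \eqref{eq:ab} and a diagonal argument, there is a sequence of values $N\to\infty$ along which $\tau^N(T_j,\om)$ converges for all $j$, $m$ and $\om\in\Om_m$. Denote the limits by $\tau_j(\om)$, and put $M_{m,j}^p=\avg_{\om\in\Om_m}\tau_j(\om)^p$.

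By \eqref{eq:test} and \eqref{eq:ab} we have $\sum_jM^N_{m_0}(T_j)^p\lesssim\|T\|^p$. Iterating \eqref{eq:key}, we get
\begin{equation*}
\sum_j\max_{m_0\le m\le N-1}M^N_m(T_j)^p\lesssim\|T\|^p.
\end{equation*}
So Fatou's lemma shows that $\sum_j\sup_mM_{m,j}^p<\infty$. For each fixed $j$ we have $M_{m,j}\to0$ as $m\to\infty$, by \eqref{eq:decay}. By dominated convergence,
\begin{equation}\label{eq:zero}
\lim_{m\to\infty}\sum_jM_{m,j}^p=0.
\end{equation}

On the other hand, fix $\om\in\Om_m$. The vectors $\mathbf v^N=(\tau^N(T_j,\om)^2)_j$ are bounded in $\ell_r$, by \eqref{eq:test} and \eqref{eq:ab}. As $r>1$, they converge weakly along our sequence to $\mathbf v=(\tau_j(\om)^2)_j$. Every convex combination of them has the form
\begin{equation*}
\mathbf u=\big(\E\|T_j\iota_m(\del_\om h)\|^2\big)_j,\qquad h=\sum_\nu\eps_\nu h_\nu,\qquad\sum_\nu\|h_\nu\|^2=1,
\end{equation*}
with finitely many $h_\nu\in H$. By Khintchine's inequality and the lower bound in \eqref{eq:maps},
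\begin{equation*}
\|\mathbf u\|_{\ell_r}^r\gtrsim\E\|T\iota_m(\del_\om h)\|^p\ge\E\|h\|^p\ge1.
\end{equation*}
By Mazur's theorem $\mathbf v$ is a norm limit of such combinations, so $\sum_j\tau_j(\om)^p\gtrsim1$. Averaging over $\om$ we obtain $\sum_jM_{m,j}^p\gtrsim1$ for every $m$, contrary to \eqref{eq:zero}.

Hence $X$ does not embed into $Z_p$, and Theorem \ref{thm:main} is proved. \qed

% =======================================

\section{Spaces with an unconditional basis: The embedding theorem}\label{sec:unc}

We now prove Theorem \ref{thm:unc}. Let $(x_i)$ be a normalized unconditional basis of $X\subset L_p$, and let $Q:Z_p\to X$ be a surjection. Replacing $x_i$ by $\eps_ix_i$ on a product probability space gives an equivalent basis. So we may assume that $(x_i)$ is $1$-unconditional in $L_p$ and orthogonal in $L_2$. The biorthogonal functionals $x_i^*$ then form a normalized $1$-unconditional basis of $X^*$.

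In this section the implied constants may depend on $Q$. Choose $C_0$ such that every $x\in X$ has a preimage of norm at most $C_0\|x\|$, and put $C=4C_0$. Let $P_N$ be the projection onto the first $N$ Hilbert space coordinates of $Z_p$ or of $Z_{p'}$, and write $P_N^\perp$ for the complementary projection.

\subsection{Two lemmas}

\begin{lem}\label{lem:tight}
If $S$ is an operator from a Hilbert space to $Z_{p'}$, then $\|P_N^\perp S\|\to0$.
\end{lem}

\begin{proof}
Otherwise there are $c>0$ and unit vectors $z_k\in Z_p$, supported on disjoint sets of coordinates, with $\|S^*z_k\|\ge c$. Then
\begin{equation*}
c^2n\le\E\Big\|S^*\sum_{k\le n}\eps_kz_k\Big\|^2\le\|S\|^2n^{2/p}
\end{equation*}
for all $n$, which is impossible.
\end{proof}

\begin{lem}\label{lem:lift}
For every $N$ there is $\eta>0$ such that
\begin{equation}\label{eq:lift}
|x^*(x)|\le C\|P_N^\perp Q^*x^*\|+\tfrac12\|x^*\|
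\end{equation}
whenever $x^*\in X^*$, $x\in X$, $\|x\|_p\le1$ and $\|x\|_2\le\eta$.
\end{lem}

\begin{proof}
It is enough to show that every such $x$ has a preimage $z$ with $\|z\|\le C$ and $\|P_Nz\|\le(2\|Q\|)^{-1}$. Suppose that this fails for vectors $u_k$ in the unit ball of $X$ with $\|u_k\|_2\to0$. A subsequence is a small perturbation of a disjointly supported sequence \cite{KP62}. So we may assume that $\|\sum_{k\le n}\eps_ku_k\|_p\le2n^{1/p}$ for all $n$ and all signs.

Fix $n$. For each choice of signs, let $z(\eps)$ be a preimage of this sum with $\|z(\eps)\|\le2C_0n^{1/p}$. Put $z_k=\E\,\eps_kz(\eps)$, so that $Qz_k=u_k$. Bessel's inequality in each Hilbert space coordinate gives
\begin{equation*}
\sum_{k\le n}\|z_k\|^p\le(2C_0)^pn,\qquad\sum_{k\le n}\|P_Nz_k\|^2\le4NC_0^2n^{2/p}.
\end{equation*}
At least half of the vectors $z_k$ have norm at most $C$. If $n$ is large, one of these also satisfies $\|P_Nz_k\|\le(2\|Q\|)^{-1}$, a contradiction.
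\end{proof}

\subsection{Basis vectors with small $L_2$ norm}
Let $X(\del)$ be the closed span of those $x_i$ for which $\|x_i\|_2\le\del$, and let $X^*(\del)$ be the closed span of the corresponding $x_i^*$. We claim that for every $\eta>0$ there is $\del>0$ such that
\begin{equation}\label{eq:spiky}
\|u\|_2\le\eta\|u\|_p,\qquad u\in X(\del).
\end{equation}

Let $\mathcal K\subset X^*$ be the set of functionals given by functions in the unit ball of $L_2$. By Lemma \ref{lem:tight}, $P_N^\perp Q^*\to0$ uniformly on $\mathcal K$. Suppose that $u\in X(\del)$ is a finite combination of basis vectors with $\|u\|_p=1$ and $\|u\|_2>\eta$. By orthogonality, the functional given by $u/\|u\|_2$ is a finite sum $\sum b_ix_i^*\in X^*(\del)$. All the functionals $u^*_\eps=\sum\eps_ib_ix_i^*$ belong to $\mathcal K$, and $\|Q^*u^*_\eps\|\ge\eta/C_0$.

Choose $N$, depending only on $\eta$, such that $\|P_N^\perp Q^*\cdot\|\le\eta/(2C_0)$ on $\mathcal K$. The range of $P_N$ is isomorphic to a Hilbert space, so
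\begin{equation*}
\eta/(2C_0)\le\E\|P_NQ^*u^*_\eps\|\le C(N,Q)\Big(\sum b_i^2\Big)^{1/2}.
\end{equation*}
Thus $(\sum b_i^2)^{1/2}\ge b$ for some $b=b(\eta)>0$ which does not depend on $\del$.

Let $N'$ be arbitrary. If $\del$ is small enough in terms of $N'$, then \eqref{eq:lift} applied to $x_i$ and $x_i^*$ gives $\|P_{N'}^\perp Q^*x_i^*\|\ge(2C)^{-1}$ whenever $b_i\ne0$. Since $Z_{p'}$ has cotype $2$, it follows that $\E\|P_{N'}^\perp Q^*u^*_\eps\|\gtrsim b$. This is impossible if $N'$ was chosen large enough in terms of $b$, because $u^*_\eps\in\mathcal K$. So \eqref{eq:spiky} holds.

Each $x^*\in X^*(\del)$ is normed by a vector of $X(\del)$. By \eqref{eq:spiky} and Lemma \ref{lem:lift}, for every $N$ there is therefore $\del>0$ such that
\begin{equation}\label{eq:far}
\|x^*\|\le2C\|P_N^\perp Q^*x^*\|,\qquad x^*\in X^*(\del).
\end{equation}

\subsection{The decomposition}
For each $\del>0$, the vectors $x_i$ with $\|x_i\|_2>\del$ are equivalent to an orthonormal system, and so are the corresponding $x_i^*$. Starting from $N_0=0$ and $\del_0=1$, we choose $N_m$ and $\del_m$ inductively. By Lemma \ref{lem:tight}, take $N_{m+1}>N_m$ such that
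\begin{equation*}
\|P_{N_{m+1}}^\perp Q^*x^*\|\le(4C)^{-1}\|x^*\|
\end{equation*}
on the span of $\{x_i^*:\|x_i\|_2>\del_m\}$. Then take $\del_{m+1}<\del_m/2$ such that \eqref{eq:far} holds with $N_{m+1}$ and $\del_{m+1}$. Note that \eqref{eq:far} also holds with $N_0$ and $\del_0$.

Let $X_m$ be the closed span of $\{x_i:\del_{m+1}<\|x_i\|_2\le\del_m\}$, and identify $X_m^*$ with the closed span of the corresponding $x_i^*$. Put $\Pi_m=P_{N_{m+2}}-P_{N_m}$. Then
\begin{equation}\label{eq:window}
\|x^*\|\le4C\|\Pi_mQ^*x^*\|,\qquad x^*\in X_m^*.
\end{equation}
Every coordinate belongs to at most two of the projections $\Pi_m$. Hence, for finitely many $y_m^*\in X_m^*$,
\begin{equation*}
\sum_m\|y_m^*\|^{p'}\lesssim\sum_m\E\Big\|\Pi_mQ^*\sum_l\eps_ly_l^*\Big\|^{p'}\lesssim\Big\|\sum_ly_l^*\Big\|^{p'}.
\end{equation*}
By duality, $\|\sum y_m\|_p^p\lesssim\sum\|y_m\|_p^p$ for $y_m\in X_m$. The reverse estimate holds for every unconditional sequence in $L_p$, $p\ge2$. Thus $X$ is isomorphic to $(\bigoplus X_m)_p$, and it remains to embed the spaces $X_m$ into $Z_p$ with a uniform constant.

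\subsection{The embedding of one block}
Fix $m$ and let $N=N_{m+2}$. Let $R:\ell_p^N(\ell_2)\to X_m$ be the restriction of $Q$ followed by the basis projection onto $X_m$. By \eqref{eq:window}, every $x\in X_m$ has a preimage under $R$ of norm $\lesssim\|x\|$.

Let $\Psi$ be the finite set of vectors $\psi\in\R^N$ with $\|\psi\|_{r'}\le2$ whose entries are positive integer multiples of $1/N$. For $\psi\in\Psi$ define a Hilbertian seminorm on $X_m$ by
\begin{equation*}
h_\psi(x)=\inf\Big\{\Big(\sum_j\psi_j\|z_j\|^2\Big)^{1/2}:Rz=x\Big\}.
\end{equation*}
Then $h_\psi(x)\lesssim\|x\|$. Conversely, let $x^*\in X_m^*$ be a unit functional which norms $x$, and let $y=R^*x^*$. The vector with entries $(\|y_j\|/\|y\|)^{2-p'}$ has norm $1$ in $\ell_{r'}$. Rounding it up, we find $\psi\in\Psi$ such that $\sum_j\|y_j\|^2/\psi_j\le\|y\|^2$. By the Cauchy--Schwarz inequality $\|x\|\le\|y\|h_\psi(x)$. Hence
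\begin{equation}\label{eq:finite}
\|x\|\asymp\max_{\psi\in\Psi}h_\psi(x),\qquad x\in X_m.
\end{equation}

We now use Maurey's factorization argument \cite{Mau74}. For any finite family $u_k\in X_m$, Khintchine's inequality gives
\begin{equation*}
\sum_kh_\psi(u_k)^2=\E\,h_\psi\Big(\sum_k\eps_ku_k\Big)^2\lesssim\Big\|\sum_ku_k^2\Big\|_r.
\end{equation*}
By the minimax theorem, applied on the positive part of a ball in $L_{r'}$, there is $g_\psi\ge0$ with $\|g_\psi\|_{r'}\lesssim1$ such that $h_\psi(x)^2\le\int x^2g_\psi$ for all $x\in X_m$.

Since $\Psi$ is finite, there is a finite $\sigma$-algebra $\mathcal A$ for which all the norms $\|g_\psi-\E(g_\psi\,|\,\mathcal A)\|_{r'}$ are as small as we please. If they are small enough, then \eqref{eq:finite} implies that
\begin{equation*}
\|x\|_p^2\lesssim\|\E(x^2\,|\,\mathcal A)\|_r\le\|x\|_p^2,\qquad x\in X_m.
\end{equation*}
The middle term is the square of the norm in a finite $\ell_p$-sum of Hilbert spaces, one for each atom of $\mathcal A$. So $X_m$ embeds into $Z_p$ with a constant independent of $m$, and Theorem \ref{thm:unc} follows. \qed

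% =======================================

\end{document}
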